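\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Not}[Lemma]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The exponent of finite locally free group schemes]
{The exponent of finite locally free group schemes in characteristic $p$}
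\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck asked whether a finite locally free group scheme of order $N$
is annihilated by $N$. We show that over an arbitrary base of
characteristic $p$ this holds up to a factor of size $p\log\log N$.
In particular, group schemes of order $p^n$ with $n^2\le p^{p-1}$ are
annihilated by $p^{n+1}$.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\theLemma}{\Alph{Lemma}}

Commutative finite locally free $p$-group schemes can be described by
semilinear algebra. Over complete regular local rings with perfect residue
field of characteristic $p$ they correspond to Breuil-Kisin modules
\cite{Lau}, and over general $p$-adic rings to certain perfect $F$-gauges
\cite{MM}. Without commutativity, already the analogue of Lagrange's theorem
is a problem.

Let $G$ be a finite locally free group scheme of order $N$ over a scheme $S$.
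We say that $G$ is \emph{annihilated} by $m$ if $g^m=1$ for all points $g$ of
$G$ with values in arbitrary $S$-schemes. The least such $m\ge 1$ is the
\emph{exponent} of $G$. Grothendieck \cite[VIII, 7.3.1]{SGA3} asked whether
$G$ is annihilated by $N$. This is true over a field
\cite[VII$_{\text A}$, 8.5]{SGA3} and thus over a reduced base, and Deligne
proved it for commutative $G$; see \cite[\S 1]{TO}. Schoof \cite{Schoof}
proved it over local Artin rings of residue characteristic $p$ whose maximal
ideal satisfies $\Fm^p=p\Fm=0$, and Torti \cite{Torti} proved it for the
deformations of an explicit family of non-commutative group schemes.
In 2026 a counterexample of order four was announced \cite{Mathew}.
Its base ring is not annihilated by $2$, so it does not decide the question
in characteristic $p$.

The following result needs no assumption on the nilradical of the base or on
the fibres of the group.

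\begin{Thm}
\label{Th-A}
Let $G$ be a finite locally free group scheme of order $N$ over a scheme of
characteristic $p$, and let $p^n$ be the largest power of $p$ which divides
$N$. If $e\ge 1$ is an integer with
\[
n^2\le p^{\,p^e-1},
\]
then $G$ is annihilated by $p^eN$.
\end{Thm}

For $n\ge 1$ it follows that the exponent of $G$ is at most
\[
p\,(1+2\log_pn)\,N,
\]
which is $O(N\log\log N)$ for fixed $p$. The range in which a single factor
$p$ is sufficient grows faster than exponentially with $p$. A closer
estimate shows that it includes $n\le 52$ for $p=5$ and $n\le 843$ for $p=7$;
see Remark \ref{Re-range}. The theorem falls short of a complete answer to
Grothendieck's question in characteristic $p$: we do not know whether one can
take $e=0$, or whether $e$ can be bounded independently of $n$.

Theorem \ref{Th-A} is easily reduced to connected group schemes over local
Artin rings. There the translation by a point is a unipotent operator on the
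ring of functions, and we bound its index of unipotence.

\begin{Thm}
\label{Th-B}
Let $G=\Spec A$ be a connected finite free group scheme of order $p^n>1$ over
a local Artin ring $R$ of characteristic $p$, and let $r$ be the dimension of
the Lie algebra of its special fibre. Let $\sigma$ be the automorphism of $A$
given by the left translation by a point of $G(R)$. For each integer $j$ with
$0\le j\le n$ we have
\[
(\sigma-1)^\mu=0\qquad\text{where}\qquad
\mu=p^n+j\,(p^n-p^{n-1})+r\,(n-j)\,p^{n-j-1}.
\]
\end{Thm}

The proof starts from the Cayley-Hamilton equation of $\sigma$. If the
characteristic polynomial of $\sigma$ were $T^{p^n}-1$, there would be nothing
more to do, but this fails already for $\mu_p$. We proceed in two steps.

First, for $q=p^{n-j}$ we show that the characteristic polynomial is a
polynomial in $T^q$ modulo an ideal which is annihilated by a power of
$\sigma-1$; the exponent of this power is the last summand of $\mu$. The
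reason is that translations act freely, so the fixed scheme of each power of
$\sigma$ is defined by an ideal of $R$. This allows us to remove terms from a
$\sigma$-twisted power series over $A$ by means of commutators, which do not
change its determinant.

Second, the polynomials which annihilate $\sigma$ are stable under the
substitutions $T\mapsto T^m$, because the power maps of $G$ are morphisms of
schemes. Therefore a monic equation of degree $p^j$ for $\sigma^q$ gives an
explicit equation with constant coefficients, which accounts for the first two
summands of $\mu$.

Each step alone loses at least a factor of the size of $n$. But the loss in
the first step decreases exponentially with $j$, while the loss in the second
step increases only linearly. Since $r\le n$, one can take $j$ close to
$2\log_pn$.

\subsubsection*{Relation with Witt vectors}

Characteristic polynomials are viewed as big Witt vectors following Almkvist
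\cite{Almkvist}. Twisted power series modulo commutators are an instance of
the Witt vectors with coefficients of Dotto, Krause, Nikolaus, and Patchkoria
\cite{DKNP}, which extend the non-commutative Witt vectors of Hesselholt
\cite{Hesselholt}; see also \cite{PR}. Lemma \ref{Le-commutator} is modelled
on the description of the Verschiebung filtration in that theory. The product
which appears in the second step is the generalised factorial of a geometric
progression in the sense of Bhargava \cite{Bhargava}. We prove directly what
is needed from these subjects.

\subsubsection*{Nilpotent $p$}

Theorem \ref{Th-A} extends as follows.

\begin{Cor}
\label{Co-C}
Let $G$ be a finite locally free group scheme of order $N$ over a scheme on
which $p^m=0$ with $m\ge 1$, and let $e$ be as in Theorem \ref{Th-A}. Then $G$
is annihilated by $p^{e+m-1}N$.
\end{Cor}

\medskip

Base rings are commutative, while group schemes need not be. The $p$-adic
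valuation of an integer is denoted by $v$.

\setcounter{tocdepth}{1}
\tableofcontents

%---------------------------------------------------------------

\numberwithin{Lemma}{section}
\section{Translations}
\label{Se-transl}

In this section we record the two properties of translations on which the
proof is based.

\subsection{Linear relations}

Let $G=\Spec A$ be a finite free group scheme over a ring $R$ with
comultiplication $\Delta$ and counit $\varepsilon$. We view a point
$g\in G(R)$ as a ring homomorphism $A\to R$, written $x\mapsto x(g)$. The left
translation by $g$ is the automorphism
\[
\sigma=(g\otimes\id)\circ\Delta
\]
of the $R$-algebra $A$. For each integer $i$ we have
\begin{equation}
\label{Eq-sigma-i}
\sigma^i=(g^i\otimes\id)\circ\Delta,
\qquad
\varepsilon\circ\sigma^i=g^i,
\end{equation}
where $g^i$ is the power in the group $G(R)$. In particular $g^i=1$ if and
only if $\sigma^i=1$.

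\begin{Lemma}
\label{Le-power}
Let $f\in R[T]$ be a polynomial with $f(\sigma)=0$. Then $f(\sigma^m)=0$ for
all $m\ge 0$.
\end{Lemma}

\begin{proof}
Let $f=\sum_ic_iT^i$. By \eqref{Eq-sigma-i} the relation $f(\sigma)=0$ is
equivalent to
\[
\sum_ic_i\,x(g^i)=0\qquad\text{for all $x\in A$}.
\]
The map $z\mapsto z^m$ is a morphism of $R$-schemes $[m]:G\to G$. If we replace
$x$ by $[m]^*x$, we get $\sum_ic_i\,x(g^{mi})=0$ for all $x\in A$. By the same
equivalence for the point $g^m$ this means that $f(\sigma^m)=0$.
\end{proof}

\subsection{Fixed schemes}

The following notation is used in sections \ref{Se-twisted} and
\ref{Se-monic}.

\begin{Not}
\label{Not-local}
Let $R$ be a local Artin ring of characteristic $p$ with maximal ideal $\Fm$
and residue field $k$. Let $G=\Spec A$ be a connected finite free group scheme
over $R$ of order $p^n>1$, and let $r=\dim_k\Lie(G_k)$. We fix $g\in G(R)$
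with associated translation $\sigma$ and put
\[
E=\End_R(A),\qquad u=\sigma-1\in E.
\]
For $s\ge 0$ let $\Fa_s\subseteq R$ be the image of the augmentation ideal of
$A$ under the point $g^{p^s}:A\to R$. Thus $\Fa_s$ defines the locus in
$\Spec R$ where $g^{p^s}=1$.
\end{Not}

The ring $A$ is local with residue field $k$. By Nakayama's lemma its
augmentation ideal is generated by $r$ elements, and so is each $\Fa_s$. The
Frobenius kernel of $G_k$ has order $p^r$, which gives $1\le r\le n$. Since
$G(k)$ is trivial, we have $u\in\Fm E$. Hence $u$ is nilpotent, and since
$\sigma^{p^s}-1=u^{p^s}$, the order of $g$ is a power of $p$.

\begin{Lemma}
\label{Le-fixed}
Let $i\ge 1$ and $s=v(i)$. The ideal of $A$ generated by all $\sigma^i(x)-x$
with $x\in A$ is equal to $\Fa_sA$. In particular, $u^{p^s}\in\Fa_sE$.
\end{Lemma}

\begin{proof}
The first ideal defines the subfunctor of $G$ whose points in an $R$-algebra
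$R'$ are the $z\in G(R')$ with $g^iz=z$. This condition means that $g^i=1$ in
$G(R')$. Since the order of $g$ is a power of $p$, the elements $g^i$ and
$g^{p^s}$ generate the same group, so the condition is equivalent to
$\Fa_sR'=0$. This proves the first assertion. The second follows because $A$
is a free $R$-module.
\end{proof}

%---------------------------------------------------------------

\section{Determinants of twisted power series}
\label{Se-twisted}

In this section we bound the annihilator of those coefficients of the
characteristic polynomial of $\sigma$ whose index is not divisible by a given
power of $p$.

\subsection{Characteristic polynomials}

For an endomorphism $X$ of a free module of finite rank we write
\[
\det(1-tX)=\sum_{l\ge 0}c_l(X)\,t^l.
\]
The next lemma is a form of the $p$-typical decomposition of big Witt vectors.

\begin{Lemma}
\label{Le-typical}
Let $X$ be an endomorphism of a free module of finite rank over an
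$\FF_p$-algebra $B$, and let $b\ge 1$. Assume that $c_l(X^m)=0$ for all
$m\ge 1$ prime to $p$ and all $l$ with $1\le l\le p^{b-1}$. Then $\det(1-tX)$
is a polynomial in $t^{p^b}$.
\end{Lemma}

\begin{proof}
There are unique elements $x_i\in B$ with
\[
\det(1-tX)=\prod_{i\ge 1}(1-x_it^i).
\]
For $m\ge 1$ and $d_i=\gcd(i,m)$ we have
\begin{equation}
\label{Eq-Frobenius}
\det(1-tX^m)=\prod_{i\ge 1}\bigl(1-x_i^{m/d_i}t^{i/d_i}\bigr)^{d_i}.
\end{equation}
Indeed, it suffices to verify this for the generic matrix over $\ZZ$, where we
can compare logarithmic derivatives. The definition of the $x_i$ gives
$\tr(X^l)=\sum_{i\mid l}ix_i^{l/i}$, and \eqref{Eq-Frobenius} follows because
$i$ divides $ml$ if and only if $i/d_i$ divides $l$.

We have to show that $x_i=0$ if $v(i)<b$. Assume that $i_0$ is minimal with
$v(i_0)<b$ and $x_{i_0}\ne 0$, and write $i_0=mp^c$ with $m$ prime to $p$, so
$c<b$. If $i/d_i\le p^c$, then $i\le i_0$ and $v(i)=v(i/d_i)\le c$, which
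implies that $i=i_0$ or $x_i=0$. Hence \eqref{Eq-Frobenius} gives
\[
\det(1-tX^m)\equiv 1-mx_{i_0}t^{p^c}\pmod{t^{p^c+1}}.
\]
By the assumption it follows that $x_{i_0}=0$, a contradiction.
\end{proof}

\subsection{Twisted power series}

We use Notation \ref{Not-local}. The ring $A$ is viewed as a subring of $E$ by
multiplication, so that $\sigma\circ x=\sigma(x)\circ\sigma$ for $x\in A$. For
$s\ge 0$, the series
\[
\sum_{i\ge 0,\;p^s\mid i}b_i\,\sigma^i\,t^i\qquad\text{with $b_i\in A$}
\]
form a $t$-adically closed subring of $E[[t]]$. The elements $b_i$ are
determined by the series and will be called its coefficients. The series with
all coefficients in $\Fa_sA$ form a closed two-sided ideal of this subring.

\begin{Defn}
Let $\Gamma_s$ be the multiplicative group of all such series with $b_0=1$.
Let $\Gamma'_s\subseteq\Gamma_s$ be the subgroup defined by the condition
$b_i\in\Fa_sA$ for $i\ge 1$.
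\end{Defn}

We have $\Gamma_{s+1}\subseteq\Gamma_s$, and the determinant over $R[[t]]$ is
a $t$-adically continuous homomorphism
\[
\det:\Gamma_0\to 1+tR[[t]].
\]

\begin{Lemma}
\label{Le-commutator}
For $s\ge 0$ we have $\det(\Gamma'_s)\subseteq\det(\Gamma_{s+1})$.
\end{Lemma}

\begin{proof}
Let $\gamma_0\in\Gamma'_s$. For $i\ge 1$ we construct $\gamma_i\in\Gamma'_s$
with $\gamma_i\equiv\gamma_{i-1}$ modulo $t^i$ and
$\det\gamma_i=\det\gamma_{i-1}$ such that the $i$-th coefficient of $\gamma_i$
is zero if $v(i)=s$. Then the limit of the $\gamma_i$ lies in $\Gamma_{s+1}$
and has the same determinant as $\gamma_0$.

If $v(i)\ne s$ let $\gamma_i=\gamma_{i-1}$. Assume that $v(i)=s$, and let
$b\in\Fa_sA$ be the $i$-th coefficient of $\gamma_{i-1}$. By Lemma
\ref{Le-fixed} we can write
\[
b=\sum_\nu y_\nu\,(\sigma^i(x_\nu)-x_\nu)
\]
with finitely many $x_\nu,y_\nu\in A$. Let $Y_\nu=y_\nu\sigma^i\in E$ and
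\[
\kappa_\nu=(1-Y_\nu x_\nu\,t^i)\,(1-x_\nu Y_\nu\,t^i)^{-1}.
\]
Here $Y_\nu x_\nu=y_\nu\sigma^i(x_\nu)\sigma^i$ and
$x_\nu Y_\nu=y_\nu x_\nu\sigma^i$. Since $\sigma^i(x_\nu)\equiv x_\nu$ modulo
$\Fa_sA$, the element $\kappa_\nu$ lies in $\Gamma'_s$. We have
$\det\kappa_\nu=1$ because $Y_\nu x_\nu$ and $x_\nu Y_\nu$ have the same
characteristic polynomial. The product $\kappa$ of the $\kappa_\nu$, taken in
any order, satisfies
\[
\kappa\equiv 1-b\,\sigma^it^i\pmod{t^{i+1}}.
\]
Thus we can take $\gamma_i=\gamma_{i-1}\kappa$.
\end{proof}

\subsection{The ideals $\Fd_s$}
\label{Subse-ideals}

We fix an integer $a\ge 0$ and put $q=p^a$.

\begin{Defn}
For $0\le s\le a$ let $\Fd_s\subseteq R$ be the smallest ideal such that for
all $\gamma\in\Gamma_s$ the image of $\det\gamma$ in $(R/\Fd_s)[[t]]$ is a
power series in $t^q$.
\end{Defn}

Since the elements of $\Gamma_a$ are power series in $t^q$, we have
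\[
\Fd_0\supseteq\Fd_1\supseteq\ldots\supseteq\Fd_a=0.
\]

\begin{Lemma}
\label{Le-step}
For $0\le s<a$ and $w\in\Fa_s$ we have
$w^{p^{a-s-1}}\Fd_s\subseteq\Fd_{s+1}$.
\end{Lemma}

\begin{proof}
Let $\Fc$ be the ideal of all $c\in R$ with $w^{p^{a-s-1}}c\in\Fd_{s+1}$. It
contains $\Fd_{s+1}$. We have to show that for $\gamma\in\Gamma_s$ the series
$\det\gamma$ is a power series in $t^q$ modulo $\Fc$. Modulo any power of $t$,
the element $\gamma$ is a finite product of elements
\[
1-b\,\sigma^it^i\qquad\text{with $b\in A$, $\;i\ge 1$, $\;v(i)\ge s$},
\]
so we may assume that $\gamma$ has this form. If $v(i)>s$, then
$\gamma\in\Gamma_{s+1}$, and the assertion holds because
$\Fd_{s+1}\subseteq\Fc$.

Assume that $v(i)=s$ and put $X=b\sigma^i$. For $m\ge 1$ prime to $p$ we have
$X^m=b'\sigma^{im}$ with $b'\in A$. Hence $1-wX^mt^{im}$ lies in $\Gamma'_s$.
By Lemma \ref{Le-commutator} its determinant
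\[
\sum_{l\ge 0}w^l\,c_l(X^m)\,t^{iml}
\]
is a power series in $t^q$ modulo $\Fd_{s+1}$. For $1\le l\le p^{a-s-1}$ we
have $v(iml)<a$, so $w^lc_l(X^m)\in\Fd_{s+1}$, and therefore
$c_l(X^m)\in\Fc$. Lemma \ref{Le-typical} over the ring $R/\Fc$ shows that
$\det(1-tX)$ is a polynomial in $t^{p^{a-s}}$ modulo $\Fc$. It follows that
$\det(1-t^iX)$ is a polynomial in $t^q$ modulo $\Fc$.
\end{proof}

\begin{Prop}
\label{Pr-first}
We have $\Fd_0\cdot u^{rap^{a-1}}=0$ in $E$.
\end{Prop}

\begin{proof}
For $a=0$ the ideal $\Fd_0$ is zero. Let $0\le s<a$ and $l=p^{a-s-1}$. The
ideal $\Fa_s$ is generated by $r$ elements, and every monomial of degree $rl$
in these elements is divisible by the $l$-th power of one of them. So Lemma
\ref{Le-step} gives
\[
\Fa_s^{\,rl}\,\Fd_s\subseteq\Fd_{s+1}.
\]
By Lemma \ref{Le-fixed} the element $u^{rp^{a-1}}=(u^{p^s})^{rl}$ lies in
$\Fa_s^{\,rl}E$. Hence multiplication by $u^{rp^{a-1}}$ maps $\Fd_sE$ into
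$\Fd_{s+1}E$. We apply this for $s=0,\ldots,a-1$ and use that $\Fd_a=0$.
\end{proof}

%---------------------------------------------------------------

\section{Monic relations}
\label{Se-monic}

In this section we show that a monic equation for a translation implies an
equation which depends only on its degree.

\begin{Lemma}
\label{Le-factorial}
Let $C$ be a commutative ring, let $h\in C$ be a unit, and let $f\in C[T]$ be
monic of degree $M\ge 1$ with $f(h^m)=0$ for $0\le m\le M$. Then
\[
\prod_{i=1}^M(h^i-1)=0.
\]
\end{Lemma}

\begin{proof}
Let $\tau$ be the endomorphism of the $C$-algebra $C[T]$ with $\tau(T)=hT$,
and consider the $C$-linear operator
\[
L=\prod_{i=0}^{M-1}(\tau-h^i).
\]
Since $\tau(T^i)=h^iT^i$, this operator annihilates the polynomials of degree
less than $M$. Thus
\[
L(f)=\prod_{i=0}^{M-1}(h^M-h^i)\cdot T^M.
\]
On the other hand, $L(f)$ is a $C$-linear combination of the polynomials
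$f(h^mT)$ for $0\le m\le M$, so it vanishes at $T=1$. The lemma follows since
$h$ is a unit.
\end{proof}

\begin{Prop}
\label{Pr-second}
In the situation of Notation \ref{Not-local} let $a,j\ge 0$, and assume that
$f(\sigma^{p^a})=0$ for a monic polynomial $f\in R[T]$ of degree $p^j$. Then
\[
u^{\lambda}=0\qquad\text{where}\qquad
\lambda=p^{a+j}+j\,(p^{a+j}-p^{a+j-1}).
\]
\end{Prop}

\begin{proof}
Let $h=\sigma^{p^a}$, which is the translation by $g^{p^a}$, and let $M=p^j$.
By Lemma \ref{Le-power} we have $f(h^m)=0$ for all $m\ge 0$. Lemma
\ref{Le-factorial}, applied to the commutative subring $C=R[\sigma]$ of $E$,
gives $\prod_{i=1}^M(h^i-1)=0$.

Let $i=mp^c$ with $m$ prime to $p$. Since $h-1$ is nilpotent, the element
$1+h+\ldots+h^{m-1}$ is a unit of $C$. Thus $h^i-1=(h^m-1)^{p^c}$ is a unit
multiple of $(h-1)^{p^c}=u^{p^{a+c}}$. For $0\le c<j$ there are
$p^{j-c}-p^{j-c-1}$ integers $i$ with $1\le i\le M$ and $v(i)=c$, and for
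$c=j$ there is one. Hence the product is a unit multiple of $u^\lambda$.
\end{proof}

\begin{Remark}
For an arbitrary monic relation the value of $\lambda$ cannot be improved.
Let $a=0$ and $R=\FF_p[z]/(z-1)^\lambda$, let $G=\mu_{p^n}$ with
$p^n>\lambda$, and let $g=z$. Then $\sigma$ is diagonal, and its eigenvalues
are the powers of $z$. The polynomial $f=\prod_{i=0}^{M-1}(T-z^i)$ annihilates
$\sigma$ because the integrality of the Gaussian binomial coefficients shows
that each $f(z^m)$ is divisible by $\prod_{i=1}^M(z^i-1)=0$. But
$u^{\lambda-1}\ne 0$. To remove the term which is linear in $j$ from Theorem
\ref{Th-B}, one must therefore use more about the characteristic polynomial
than its degree.
\end{Remark}

%---------------------------------------------------------------

\section{Bounds for the exponent}
\label{Se-bounds}

\subsection{The connected case}

\begin{proof}[Proof of Theorem \ref{Th-B}]
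We use Notation \ref{Not-local} and apply \ref{Subse-ideals} with $a=n-j$ and
$q=p^a$. The element $1-\sigma t$ lies in $\Gamma_0$, so $\det(1-t\sigma)$ is
a polynomial in $t^q$ modulo $\Fd_0$. Since $q$ divides the rank $p^n$ of $A$,
the characteristic polynomial of $\sigma$ over $R/\Fd_0$ takes the form
$f(T^q)$, where $f$ is monic of degree $p^j$. By the Cayley-Hamilton theorem
we have $f(\sigma^q)=0$ on $A/\Fd_0A$. We claim that
\[
u^{\lambda}\in\Fd_0E\qquad\text{for}\qquad\lambda=p^n+j\,(p^n-p^{n-1}).
\]
This is trivial if $\Fd_0=R$, and otherwise it follows from Proposition
\ref{Pr-second} for the base change of $G$ and $g$ to $R/\Fd_0$. Now
Proposition \ref{Pr-first} gives $u^{\lambda+rap^{a-1}}=0$, and
$\lambda+rap^{a-1}=\mu$.
\end{proof}

\begin{Cor}
\label{Co-connected}
In the situation of Notation \ref{Not-local} let $e\ge 1$ be an integer with
$n^2\le p^{\,p^e-1}$. Then $g^{p^{n+e}}=1$.
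\end{Cor}

\begin{proof}
We apply Theorem \ref{Th-B} with $j=\min(n,p^e-1)$. We have
\[
\frac{r(n-j)}{p^{j+1}}\le\frac1p.
\]
Indeed, for $j=n$ the left hand side is zero, and for $j=p^e-1$ we use that
$r(n-j)\le n^2\le p^j$. It follows that
\[
\frac{\mu}{p^n}\le 1+(p^e-1)\Bigl(1-\frac1p\Bigr)+\frac1p
=p^e-\frac{p^e-2}{p}\le p^e.
\]
Thus $\sigma^{p^{n+e}}-1=u^{p^{n+e}}=0$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Th-A}]
The hypotheses are stable under base change, and the assertion is local on the
base. So it suffices to show that for a group scheme $G$ as in the theorem over
an $\FF_p$-algebra $R$, each $g\in G(R)$ satisfies $g^{p^eN}=1$. Since $G$ and
$g$ are defined over a finitely generated subalgebra, we may assume that $R$
is noetherian. Then $R$ embeds into the product of its local Artin quotients,
so we may assume that $R$ is a local Artin ring.

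The identity component $G^0$ of $G$ is a finite free normal subgroup scheme
whose order is a power $p^{n_0}$ of $p$, and $G/G^0$ is finite \'etale of order
$N/p^{n_0}$; see \cite[3.7]{Tate}. By Lagrange's theorem for finite groups,
$g_0=g^{N/p^{n_0}}$ lies in $G^0(R)$. If $n_0=0$ then $g_0=1$. Otherwise,
since $n_0\le n$, Corollary \ref{Co-connected} applies to $G^0$ and $g_0$. In
both cases we get
\[
g^{p^eN}=g_0^{\,p^{n_0+e}}=1.\qedhere
\]
\end{proof}

\begin{Remark}
\label{Re-range}
For $e=1$ the condition on $n$ can be weakened. If $n\le p-1$, Theorem
\ref{Th-B} with $j=n$ gives $\mu\le p^{n+1}$. If $n\ge p-1$ we take $j=p-1$
and obtain
\[
\frac{\mu}{p^n}\le 1+\frac{(p-1)^2}{p}+\frac{n(n-p+1)}{p^p}.
\]
Thus in the situation of Theorem \ref{Th-A}, the group scheme $G$ is
annihilated by $pN$ as soon as
\[
n\,(n-p+1)\le(p-1)\,p^{p-1}.
\]
For $p=3,5,7$ this holds when $n$ is at most $5,52,843$, respectively.
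\end{Remark}

\begin{proof}[Proof of Corollary \ref{Co-C}]
It suffices to consider a point $g\in G(R)$, where $G=\Spec A$ is finite free
over a ring $R$ with $p^mR=0$. Let $\sigma$ be the translation by $g$. Theorem
\ref{Th-A} over $R/pR$ gives $\sigma^{p^eN}=1+pX$ with $X\in\End_R(A)$. For
$i\ge 1$, the $p$-th power of an element of $1+p^i\End_R(A)$ lies in
$1+p^{i+1}\End_R(A)$. Hence $(1+pX)^{p^{m-1}}=1$, which means that
$g^{p^{e+m-1}N}=1$.
\end{proof}

%---------------------------------------------------------------

\begin{thebibliography}{DKNP}

\bibitem[Al]{Almkvist}
G.~Almkvist: $K$-theory of endomorphisms.
J.~Algebra \textbf{55} (1978), 308--340.

\bibitem[Bh]{Bhargava}
M.~Bhargava: The factorial function and generalizations.
Amer.\ Math.\ Monthly \textbf{107} (2000), 783--799.

\bibitem[DKNP]{DKNP}
E.~Dotto, A.~Krause, T.~Nikolaus, I.~Patchkoria: Witt vectors with
coefficients and characteristic polynomials over non-commutative rings.
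Compos.\ Math.\ \textbf{158} (2022), 366--408.

\bibitem[He]{Hesselholt}
L.~Hesselholt: Witt vectors of non-commutative rings and topological cyclic
homology. Acta Math.\ \textbf{178} (1997), 109--141.

\bibitem[La]{Lau}
E.~Lau: Relations between Dieudonn\'e displays and crystalline Dieudonn\'e
theory. Algebra Number Theory \textbf{8} (2014), 2201--2262.

\bibitem[MM]{MM}
K.~Madapusi, S.~Mondal: Perfect $F$-gauges and finite flat group schemes.
arXiv:2509.01573.

\bibitem[Ma]{Mathew}
A.~Mathew: A finite free group scheme of order four that is not killed by
four. Formalised counterexample contributed to the Lean library Mathlib, 2026.

\bibitem[PR]{PR}
A.~Pajitnov, A.~Ranicki: The Whitehead group of the Novikov ring.
$K$-Theory \textbf{21} (2000), 325--365.

\bibitem[Sc]{Schoof}
R.~Schoof: Finite flat group schemes over local Artin rings.
Compositio Math.\ \textbf{128} (2001), 1--15.

\bibitem[SGA3]{SGA3}
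M.~Demazure, A.~Grothendieck: Sch\'emas en groupes.
Lecture Notes in Math.\ \textbf{151--153}, Springer, 1970.

\bibitem[Ta]{Tate}
J.~Tate: Finite flat group schemes. In: Modular forms and Fermat's last
theorem, Springer, 1997, 121--154.

\bibitem[TO]{TO}
J.~Tate, F.~Oort: Group schemes of prime order.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{3} (1970), 1--21.

\bibitem[To]{Torti}
E.~Torti: Lagrange's theorem for a class of finite flat group schemes over
local Artin rings. Doc.\ Math.\ (2025), DOI 10.4171/DM/1055.

\end{thebibliography}

\end{document}
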